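\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Nrm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}

\title[Nonlinear Instability of Axisymmetric Blow-up for Euler]{Nonlinear Instability of Axisymmetric Blow-up for the Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
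Smooth axisymmetric solutions of the incompressible Euler equations in $\R^3$ can blow up in finite time, and those which do are known to be linearly unstable in $L^p$. We prove a nonlinear statement: every such singularity can be postponed beyond any prescribed time by a perturbation of the initial velocity which is arbitrarily small in weak $L^2$ and in $L^p$, $1<p<2$, though not in $L^2$ itself. More precisely, for every $T$, smooth axisymmetric data with lifespan larger than $T$ are dense for these norms, with no restriction on the swirl. We also show that linear instability does not single out the singular solutions: without any symmetry assumption, every nonzero smooth solution with finite energy in $\R^3$, global or not, is linearly unstable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the unforced incompressible Euler equations in the whole space,
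\begin{equation}\label{eq:Euler}
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \divg u=0,\qquad 0<t<T^*,\ x\in\R^3.
\end{equation}
A divergence free initial value $u^\init\in H^s$, $s>5/2$, generates a unique maximal solution $u\in C^0([0,T^*),H^s)$. We call $T^*=T^*(u^\init)\in(0,\infty]$ its lifespan. By the criterion of Beale, Kato and Majda~\cite{BKM}, the vorticity is unbounded on $[0,T^*)\times\R^3$ whenever $T^*$ is finite. A vector field is axisymmetric if, in cylindrical coordinates,
\[
u=u_r(r,z)\,e_r+u_\theta(r,z)\,e_\theta+u_z(r,z)\,e_z .
\]
This form persists in time, and $u_\theta$ is called the swirl.

\medskip

Smooth axisymmetric flows without swirl are global~\cite{UY}, although $C^{1,\alpha}$ flows need not be~\cite{El}. With swirl, singularities do form from smooth data. The scenario of Luo and Hou~\cite{LH} at the wall of a cylinder was established by Chen and Hou~\cite{CH}. In the absence of boundary, after the non-axisymmetric examples of~\cite{OA,ABC}, Shao, Wei and Zhang~\cite{SWZ} proved that any smooth axisymmetric datum without swirl can be made to blow up, in an arbitrarily short time, by adding a swirl which is small in $L^\infty$.

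How robust are such singularities? Vasseur and Vishik~\cite{VV} proved that a solution which blows up is linearly unstable in $L^p$. Lafleche, Vasseur and Vishik~\cite{LVV} obtained the same conclusion inside the axisymmetric class. These linear results do not say whether a small perturbation can actually prevent the singularity. A related suggestion was made by Klainerman~\cite{Kl}: the data leading to global smooth solutions could have measure zero and still be dense for a reasonable topology.

\medskip

We answer the nonlinear question for axisymmetric flows, on time intervals of any finite length, in $L^p$ for $1<p<2$ and in the weak space at the endpoint $p=2$. The latter is normed by
\[
\Nrm{f}{L^{2,\infty}}:=\sup_{0<|E|<\infty}|E|^{-1/2}\int_E|f|\ \le\ \Nrm{f}{L^2},
\]
and has the same scaling as the energy space. We write $H^\infty=\bigcap_sH^s(\R^3)$.

\begin{thm}[Nonlinear instability of the blow-up]\label{thm:main}
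Let $1<p<2$ and let $u^\init\in L^p\cap L^2(\R^3)$ be axisymmetric and divergence free. For every $T<\infty$ and every $\eta>0$, there exists an axisymmetric divergence free field $\hat u^\init\in H^\infty$, with compactly supported vorticity, such that
\[
\Nrm{\hat u^\init-u^\init}{L^p}+\Nrm{\hat u^\init-u^\init}{L^{2,\infty}}+\Nrm{\hat u^\init_\theta-u^\init_\theta}{L^2}\le\eta
\qquad\text{and}\qquad T^*(\hat u^\init)>T.
\]
\end{thm}

Nothing is assumed on the size of $u^\init$, or on the rate, shape or location of its singularity. In particular, a condition on axisymmetric data which is open in $L^p$, or in $L^{2,\infty}$, can never guarantee blow-up before a given time. The long time existence results that we know of with swirl require a swirl which is small in a strong norm~\cite{Da}, a dominant background rotation~\cite{BMN,GPW}, or a special structure such as stationarity. None of them applies to a dense set of data.

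\begin{remark}
Theorem~\ref{thm:main} reaches neither the norm of $L^2$ nor $T=\infty$, and we leave both cases open. Our perturbation has a large kinetic energy, concentrated in very thin vortex rings, and the new solution does not remain close to the old one for positive times. The proof uses the whole space. The result is compatible with the stability of a blow-up in strong norms, such as the one proved in~\cite{CH}.
\end{remark}

Our second result shows why a nonlinear statement is needed. For $1<p<\infty$, let $\lambda_p(t)$ be the supremum of $\Nrm{v(t)}{L^p}$ over the solutions of
\[
\partial_tv+u\cdot\nabla v+v\cdot\nabla u+\nabla Q=0,\qquad\divg v=0,
\]
with $v(0)\in H^1$ and $\Nrm{v(0)}{L^p}\le1$. Let $\Phi_t$ be the flow of $u$. No symmetry is imposed here, on $u$ or on $v$.

\begin{thm}[Linear instability of every flow]\label{thm:linear}
Let $u^\init\in H^s(\R^3)$, $s>9/2$, be divergence free and nonzero, and let $1<p<\infty$. Whether $T^*$ is finite or not,
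\[
\sup_{t<T^*}\Nrm{\nabla\Phi_t}{L^\infty}=\infty\qquad\text{and}\qquad\sup_{t<T^*}\lambda_p(t)=\infty .
\]
If moreover $\curl u^\init$ has compact support, there is $c>0$ such that
\[
\lambda_p(t)^2\ge\Nrm{\nabla\Phi_t}{L^\infty}\ge c\,t^{1/3}\qquad\text{for all }t<T^*.
\]
\end{thm}

Thus the fluid at rest is the only smooth flow with finite energy in $\R^3$ which is linearly stable in the sense of~\cite{VV}. The unboundedness for $T^*<\infty$ is the result of~\cite{VV}. For global solutions, the classical criteria rely on a feature of the flow, such as a hyperbolic stagnation point~\cite{FV}. Our proof localizes a virial identity which is an Eulerian form of the scaling conservation law found by Shankar~\cite{Sh}. That law was used in~\cite{Sh} to estimate the radial deformation of the fluid and to exclude time-periodic particle motions.

\section{Set up of the method}

Let $\Pi=\{(r,z):r>0\}$. Integrals on $\Pi$ are taken with respect to $\mathrm dr\dd z$, and functions on $\Pi$ are identified with axisymmetric functions on $\R^3$. With $\cB=\curl(-\Delta)^{-1}$, we set
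\[
U[\Gamma,\omega]:=\frac{\Gamma}{r}\,e_\theta+\cB(\omega\,e_\theta).
\]
This is the axisymmetric field with $ru_\theta=\Gamma$ and $(\curl u)_\theta=\omega$. It belongs to $H^\infty$ if $\Gamma,\omega\in C_c^\infty(\Pi)$. In these variables, the vorticity equation reads
\begin{equation}\label{eq:axi}
(\partial_t+u\cdot\nabla)\Gamma=0,\qquad(\partial_t+u\cdot\nabla)\frac{\omega}{r}=\frac{\partial_z\Gamma^2}{r^4}.
\end{equation}

The proof of Theorem~\ref{thm:main} has two parts. First, a very large and strong vortex without swirl, placed far away, presses the swirl into a thin layer at a large distance from the axis. There the source term in~\eqref{eq:axi} is too weak to produce a singularity. The use of a strong irrotational flow to dominate the dynamics is in the spirit of Coron's return method~\cite{Co}.

\begin{prop}[Long time existence]\label{prop:long}
Let $\Gamma_0\in C_c^\infty(\Pi)$, let $O\subset\Pi$ be a bounded open neighborhood of its support, and let $T,\eta,b>0$. There exist $\omega_1\in C_c^\infty(O)$ with $\Nrm{\omega_1}{L^\infty}\le\eta$, $\omega_*\in C_c^\infty(\{r>b\})$ and $\delta>0$ such that
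\[
T^*\big(U[\Gamma_0,\omega_1+\omega_2]\big)>T
\]
for every $\omega_2\in C_c^\infty(\Pi)$ satisfying $|\omega_2|\le|\omega_*|$ and $\Nrm{\omega_2-\omega_*}{L^1(\Pi)}\le\delta$.
\end{prop}

The vortex $\omega_*$ is of course not small. The second part consists in cancelling its velocity, at $t=0$ only, by many thin rings. A ring of thickness $\eps$ moves vertically at a speed of order $|\log\eps|$, so it leaves at once. The difficulty is that its vorticity is of order $\eps^{-2}$, and that a tiny piece of it reaching the swirl could start a new singularity. We prove that this can be avoided.

\begin{prop}[Insertion of a ring]\label{prop:ring}
Let $\bar\Gamma,\bar\omega\in C_c^\infty(\Pi)$ be such that $T^*(U[\bar\Gamma,\bar\omega])>T$. Let $X_0=(r_0,z_0)\in\Pi$, and assume that the line $\{r=r_0\}$ meets neither $\supp\bar\Gamma$ nor $\supp\bar\omega$. For every $\gamma\in\R$ and $\rho>0$, there exists $\omega^\init\in C_c^\infty(B(X_0,\rho)\cap\Pi)$, with constant sign and integral $\gamma$, such that
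\[
T^*\big(U[\bar\Gamma,\bar\omega+\omega^\init]\big)>T .
\]
\end{prop}

Since the background is arbitrary, rings can be inserted one after the other, each much thinner than the previous ones. The norm of $Y:=L^p\cap L^{2,\infty}$ does not see their thickness, as the next statement shows.

\begin{prop}[Approximation by rings]\label{prop:approx}
Let $0<a<b$, $f\in C_c^\infty(\{a<r<b\})$ and $\eta>0$. There exist $\rho>0$, finitely many points $X_i=(r_i,z_i)$ with distinct $r_i\in(a,b)$, and numbers $\gamma_i$, such that
\[
\Big\|U\Big[0,f-\sum_i\omega^i\Big]\Big\|_Y\le\eta
\]
whenever each $\omega^i\in C_c^\infty(B(X_i,\rho))$ has constant sign and integral $\gamma_i$.
\end{prop}

We shall use the following classical facts. If $\Omega$ is divergence free and supported in $\{|x|\le R\}$, with $R\ge2$, and if $0<\alpha<1$, then
\begin{equation}\label{eq:BS}
\Nrm{\cB\Omega}{L^\infty}\lesssim R\Nrm{\Omega}{L^\infty},\qquad\Nrm{\nabla\cB\Omega}{C^\alpha}\lesssim\log R\,\Nrm{\Omega}{C^\alpha}.
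\end{equation}
Such a field has mean zero, so that $\cB\Omega=O(|x|^{-3})$ and $\nabla\cB\Omega=O(|x|^{-4})$ at infinity. In particular, $U[0,f_n]\to0$ in $L^p\cap L^2$ if the $f_n$ are uniformly bounded, have a common compact support and tend to $0$ in $L^1$. For a divergence free field $w\in L^2$,
\begin{equation}\label{eq:interp}
\Nrm{w}{L^\infty}\lesssim\Nrm{w}{L^2}^{2/5}\Nrm{\curl w}{L^\infty}^{3/5}.
\end{equation}
Lastly, once $u$ is given, the vorticity equation is linear, so any splitting of the initial vorticity into divergence free parts is carried by the flow. If $u$ is axisymmetric, a part of the form $\omega e_\theta$ keeps this form, and $\omega/r$ is constant along trajectories.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divergence free test fields are dense among the divergence free fields of $L^p\cap L^2$, and averaging over rotations makes them axisymmetric. The swirl and the stream function of such a field can then be cut off near the axis. As the stream function is $O(r^2)$, the error is bounded and supported in a set of small volume. We may therefore assume that $u^\init=U[\Gamma,f]$ with $\Gamma,f\in C_c^\infty(\{a<r<b\})$ for some $0<a<b$.

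Proposition~\ref{prop:approx}, applied to $f$, gives a first family of points, with radii $r_i\in(a,b)$. Multiplying $\Gamma$ by a cut-off in $r$, we obtain $\Gamma_0$ which vanishes near the lines $\{r=r_i\}$ and satisfies $\Nrm{(\Gamma-\Gamma_0)/r}{L^p\cap L^2}\le\eta$. Let $O\subset\{a<r<b\}$ be a bounded neighborhood of $\supp\Gamma_0$ which avoids these lines. Proposition~\ref{prop:long} provides $\omega_1$, $\omega_*$ and $\delta$, and we can require $\Nrm{U[0,\omega_1]}{Y}\le\eta$.

Proposition~\ref{prop:approx}, applied to $-\omega_*$, gives a second family of points, with radii larger than $b$. Let $\omega_2$ be the product of $\omega_*$ with a cut-off in $r$ which vanishes near these radii. If the removed strips are thin enough, then $\Nrm{\omega_2-\omega_*}{L^1}\le\delta$ and $\Nrm{U[0,\omega_2-\omega_*]}{Y}\le\eta$.

The field $U[\Gamma_0,\omega_1+\omega_2]$ has lifespan larger than $T$, and the vertical lines through the points of both families avoid the supports of $\Gamma_0$, $\omega_1$ and $\omega_2$. Take $\rho$ admissible for both families, and so small that the discs $B(X_i,\rho)$ have disjoint projections on the $r$ axis. Applying Proposition~\ref{prop:ring} at each point in turn, we obtain a field
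\[
\hat u^\init=U\Big[\Gamma_0,\ \omega_1+\omega_2+\sum_{\rm first}\omega^i+\sum_{\rm second}\omega^i\Big]
\]
with $T^*(\hat u^\init)>T$. The difference $\hat u^\init-u^\init$ equals
\[
U\Big[\Gamma_0-\Gamma,\ \omega_1+(\omega_2-\omega_*)+\Big(\sum_{\rm first}\omega^i-f\Big)+\Big(\sum_{\rm second}\omega^i+\omega_*\Big)\Big].
\]
Its norm in $Y$ is at most $5\eta$, and its swirl is at most $\eta$ in $L^2$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Long time existence}

In this section $\alpha=1/6$.

\subsection{Control of the swirl by a linear strain}

Given a continuous function $s$ on $[0,T]$, let
\[
S(t)=s(t)\,\mathrm{diag}(1,1,-2),\qquad\Lambda(t)=\exp\int_0^ts .
\]
The flow of $Sx$ multiplies $r$ by $\Lambda$ and $\partial_z\Gamma^2$ by $\Lambda^2$, so the source in~\eqref{eq:axi} decays like $\Lambda^{-2}$. However, any amount of $\omega/r$ created at early times would give a vorticity of size $\Lambda$ later. We avoid this by prescribing $\Gamma$ at time $0$ and $\omega$ at time $T$. Problems with conditions at both ends of a time interval are also used in~\cite{OA,SWZ}, there in order to create a singularity.

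\begin{lem}\label{lem:strain}
Let $\Gamma_0\in C_c^\infty(\Pi)$. There are constants $A_0$ and $C$, depending only on $\Gamma_0$, with the following property. If $s\ge A\ge A_0$ on $[0,T]$, then
\begin{equation}\label{eq:strain}
\partial_tV+(Sx+V)\cdot\nabla V+SV+\nabla Q=0,\qquad\divg V=0,
\end{equation}
has a solution $V=U[\Gamma,\omega]\in C^0([0,T],C^1)\cap L^\infty(0,T;C^{1,\alpha})$, with compactly supported vorticity and $\nabla Q\in L^\infty(0,T;L^2)$, such that
\[
\Gamma(0)=\Gamma_0,\qquad\supp\omega(0)\subset\supp\Gamma_0,\qquad\Nrm{\omega(0)e_\theta}{C^\alpha}\le C/A .
\]
\end{lem}

\begin{proof}
In this proof, implicit constants depend only on $\Gamma_0$. Choose $R_0\ge2$ such that $\supp\Gamma_0\subset\{r\ge1/R_0,\ |x|\le R_0\}$. Since $\Lambda'\ge A\Lambda$, we have for $\beta>0$
\begin{equation}\label{eq:Lambda}
\int_t^T\Lambda^{-\beta}\le\frac{\Lambda(t)^{-\beta}}{\beta A},\qquad\int_0^t\Lambda^{\beta}\le\frac{\Lambda(t)^{\beta}}{\beta A}.
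\end{equation}
Let $\mathcal K$ be the set of continuous fields $\Omega=\omega(t,r,z)e_\theta$ on $[0,T]\times\R^3$ such that
\[
\supp\Omega(t)\subset\{|x|\le4R_0\Lambda(t)\},\qquad\Nrm{\Omega(t)}{C^\alpha}\le\Lambda(t)^{-1/2}.
\]
It is convex and closed for the uniform norm. For $\Omega\in\mathcal K$ and $v=\cB\Omega$, the bounds~\eqref{eq:BS} give $\Nrm{v}{L^\infty}\lesssim\Lambda^{1/2}$ and $\Nrm{\nabla v}{C^\alpha}\lesssim\Lambda^{-1/4}$. Hence $\int_0^T\Nrm{\nabla v}{C^\alpha}\le\log2$ if $A_0$ is large.

Let $\Phi_{t,\tau}$ be the flow of $Sx+v$ from time $t$ to time $\tau$. For $t\le\tau$,
\begin{equation}\label{eq:Lip}
\mathrm{Lip}\,\Phi_{t,\tau}\le2\Lambda(\tau),\qquad\mathrm{Lip}\,\Phi_{\tau,t}\le2\Lambda(\tau)^2 .
\end{equation}
Consider a trajectory issued from $\supp\Gamma_0$. Since $|v_r|\le r\Nrm{\nabla v}{L^\infty}$, it satisfies $\frac12\le r(t)/(\Lambda(t)r(0))\le2$. By~\eqref{eq:Lambda}, it also satisfies $|z(t)|\le R_0+C\Lambda(t)^{1/2}/A$. So, for $A_0$ large,
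\[
K_t:=\Phi_{0,t}(\supp\Gamma_0)\subset\{r\ge\Lambda(t)/(2R_0),\ |x|\le4R_0\Lambda(t)\}.
\]

Let $\Gamma(t)=\Gamma_0\circ\Phi_{t,0}$ and $J=\Lambda^{-2}\nabla\Gamma^2$. Along trajectories,
\[
\dot J=-(S+2s)J-(\nabla v)^TJ,
\]
where $(\nabla v)_{ij}=\partial_jv_i$. The matrix $S+2s$ is nonnegative and independent of $x$. Thus $|J|\lesssim1$. Comparing two trajectories and using~\eqref{eq:Lip}, we also get $|J(t,x)-J(t,y)|\lesssim(\Lambda(t)^2|x-y|)^\alpha$. The function $g=r^{-4}\partial_z\Gamma^2$ is supported in $K_t$, and so $\Nrm{g}{C^\alpha}\lesssim\Lambda^{-2+2\alpha}$. Define
\[
\zeta(t,x)=-\int_t^Tg(\tau,\Phi_{t,\tau}(x))\dd\tau,\qquad\mathcal T\Omega=r\zeta\,e_\theta=\zeta\,(-x_2,x_1,0).
\]
Then $\zeta(t)$ is supported in $K_t$, and~\eqref{eq:Lambda} and~\eqref{eq:Lip} yield
\[
\Nrm{\zeta(t)}{C^\alpha}\lesssim\int_t^T\Lambda^{-2+3\alpha}\lesssim\frac{\Lambda(t)^{-3/2}}{A},\qquad\Nrm{\mathcal T\Omega(t)}{C^\alpha}\lesssim\frac{\Lambda(t)^{-1/2}}{A}.
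\]
Therefore $\mathcal T$ maps $\mathcal K$ into itself if $A_0$ is large.

The image of $\mathcal T$ is equicontinuous, since $\zeta$ is uniformly H\"older in space and uniformly Lipschitz along trajectories. If $\Omega_n\to\Omega$ uniformly in $\mathcal K$, then by interpolation $v_n\to v$ in $C^0([0,T],C^1)$. The flows then converge locally in $C^1$, and $\mathcal T\Omega_n\to\mathcal T\Omega$ uniformly. Schauder's theorem gives a fixed point $\omega e_\theta$.

Set $V=U[\Gamma,\omega]$. By construction~\eqref{eq:axi} holds with $u=Sx+V$. This means that the sum of the first three terms of~\eqref{eq:strain} is curl free. The decay of $V$ shows that $(Sx+V)\cdot\nabla V+SV$ belongs to $L^\infty(0,T;L^2)$, and~\eqref{eq:strain} follows by the Helmholtz decomposition.
\end{proof}

\subsection{Production of the strain by a distant vortex}

\begin{lem}\label{lem:Hill}
For all $A,T>0$, there is a smooth solution $W=U[0,\omega_W]$ of~\eqref{eq:Euler} on $[0,T]$, with $\omega_W(0)\in C_c^\infty(\Pi)$, such that along the trajectory $Z(t)e_z$ issued from the origin,
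\[
\nabla W(t,Z(t)e_z)=s(t)\,\mathrm{diag}(1,1,-2)\quad\text{with }s(t)\ge A .
\]
\end{lem}

\begin{proof}
At a point $Ze_z$ of the axis, the gradient of a smooth field $U[0,r\zeta]$ has the stated form, and the Biot--Savart law gives
\begin{equation}\label{eq:s}
s=\frac34\int_\Pi\frac{r^3(Z-z)}{(r^2+(Z-z)^2)^{5/2}}\,\zeta(r,z)\dd r\dd z .
\end{equation}
This kernel is locally integrable. Hill's vortex~\cite{Hi}, for which $\zeta$ is the indicator function of a unit ball, is a Lipschitz travelling wave of~\eqref{eq:Euler} with finite energy. Its upper pole is a trajectory, which we place initially at the origin. At this pole the integral~\eqref{eq:s} is a constant $s_H>0$.

Approximate the initial indicator function from below, in $L^1$, by nonnegative functions $\zeta_n^\init\in C_c^\infty(\Pi)$. The corresponding solutions $W^n$ are global and satisfy $0\le\zeta_n\le1$. Fix a bounded time interval. By the usual energy estimate for the difference with a Lipschitz solution, $W^n$ converges to Hill's vortex in $L^2$, uniformly in time. By~\eqref{eq:interp}, the radius $R_n(t)$ of the support of $\zeta_n(t)$ satisfies $R_n'\lesssim R_n^{3/5}$, so the supports and the vorticities are uniformly bounded. By~\eqref{eq:interp} again, the velocities converge uniformly, and so do the trajectories issued from the origin.

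Moreover $\zeta_n(t)$ converges weakly-$*$ in $L^\infty$, uniformly in time. Hence~\eqref{eq:s} converges uniformly to $s_H$. Set $k=2A/s_H$, choose $n$ such that the strain is at least $s_H/2$ on $[0,kT]$, and take $W(t,x)=kW^n(kt,x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Choose $A\ge\max(A_0,C/\eta)$, then $W$, $Z$ and $s$ by Lemma~\ref{lem:Hill}, and then $V=U[\Gamma,\omega]$ by Lemma~\ref{lem:strain}. From now on constants may depend on all these objects, but not on the large integer $n$.

Let $\omega_1^n$ be a mollification of $\omega(0)$ at scale $1/n$, and let $\omega_*^n=\omega_W(0,\cdot/n)$. For large $n$ they have the required supports, and $|\omega_1^n|\le\eta$. Choose $\delta_n>0$ so small that the conditions $|\omega_2|\le|\omega_*^n|$ and $\Nrm{\omega_2-\omega_*^n}{L^1}\le\delta_n$ imply $\Nrm{U[0,\omega_2-\omega_*^n]}{L^2}\le1/n$. Let $\omega_2^n\in C_c^\infty(\Pi)$ be any sequence satisfying these conditions, and let $\tilde u_n$ be the solution with initial value $U[\Gamma_0,\omega_1^n+\omega_2^n]$. It is enough to prove that its lifespan $T_n^*$ exceeds $T$ for large $n$.

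\smallskip\noindent\emph{Step 1. Convergence in $L^2$.}
We work in an accelerated frame, which only adds a linear function to the pressure:
\begin{align*}
u_n(t,x)&=\tilde u_n(t,x+nZ(t)e_z)-nZ'(t)e_z,\\
W_n(t,x)&=nW(t,x/n+Z(t)e_z)-nZ'(t)e_z .
\end{align*}
We have $W_n(t,0)=0$, $\nabla W_n(t,0)=S(t)$, $|\nabla W_n|\lesssim1$ and $|\nabla^2W_n|\lesssim1/n$. The linear pressures cancel in the equation for $w_n=u_n-W_n-V$, which is
\[
\partial_tw_n+u_n\cdot\nabla w_n+w_n\cdot\nabla(W_n+V)+\nabla Q_n=-(W_n-Sx)\cdot\nabla V-V\cdot\nabla(W_n-Sx).
\]
The right-hand side is bounded by $C(1+|x|)^{-3}$ and tends to $0$ pointwise, hence in $L^1(0,T;L^2)$. Also $w_n(0)\to0$ in $L^2$. By Gronwall's inequality, $\Nrm{w_n(t)}{L^2}\to0$ uniformly for $t<\min(T,T_n^*)$.

\smallskip\noindent\emph{Step 2. Bound on the vorticity.}
Write $\curl u_n=\Omega_1+\Omega_2$, where $\Omega_2$ is the part issued from $\omega_2^ne_\theta$. As long as $|w_n|\le1$, we have $|u_n|\lesssim1+|x|$ and $|(u_n)_r|\lesssim1+r$. Then $\Omega_1$ stays supported in a fixed ball $B(0,\varrho)$, and for large $n$ the part $\Omega_2$ stays supported in $\{cn\le r\le Cn\}$. Let $B=B(0,2\varrho)$, and consider an interval starting at $0$, contained in $[0,\min(T,T_n^*))$, on which
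\begin{equation}\label{eq:boot1}
\Nrm{w_n}{L^\infty(\R^3)}+\Nrm{\nabla w_n}{L^\infty(B)}\le1 .
\end{equation}
On this interval $\Omega_1$ is bounded, because $\nabla u_n$ is bounded on $B$. The part $\Omega_2$ is bounded because $|\Omega_2|/r$ is transported. Thus $\curl w_n$ is bounded, and $\Nrm{w_n}{L^\infty}\to0$ by~\eqref{eq:interp} and Step~1.

On $B(0,3\varrho)$, the field $u_n-\cB\Omega_1$ is harmonic and bounded. Therefore
\[
\Nrm{u_n}{C^{1,\alpha}(B)}\lesssim1+\Nrm{\Omega_1}{C^\alpha}.
\]
The equation for $\Omega_1$ is unchanged if $u_n$ is multiplied by a cut-off supported in $B$ and equal to $1$ near $\overline{B(0,\varrho)}$. The H\"older estimate for transport equations then gives
\[
\Nrm{\Omega_1(t)}{C^\alpha}\lesssim1+\int_0^t\Big(\Nrm{u_n}{C^1(B)}\Nrm{\Omega_1}{C^\alpha}+\Nrm{\Omega_1}{L^\infty}\Nrm{u_n}{C^{1,\alpha}(B)}\Big)\lesssim1+\int_0^t\Nrm{\Omega_1}{C^\alpha}.
\]
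So $w_n$ is bounded in $C^{1,\alpha}(B)$. By interpolation, the left-hand side of~\eqref{eq:boot1} tends to $0$, uniformly on the interval. The same holds at $t=0$ with no assumption, since the bounds on $\Omega_1$ and $\Omega_2$ are then true by construction.

By continuity, for large $n$, the bound~\eqref{eq:boot1} holds on all of $[0,\min(T,T_n^*))$. The vorticity is bounded there, so $T_n^*>T$ by~\cite{BKM}.
\end{proof}

\section{Thin vortex rings}

The proof of Proposition~\ref{prop:ring} borrows three ideas. Rings are close to maximizers of the energy penalized by the impulse~\cite{FT}. A large energy forces concentration~\cite{BeCM,GJZ}. The vorticity far from a core can be estimated by an iteration on nested regions~\cite{MP,BuCM}. For rings of fixed circulation, the results of~\cite{BeCM,BuCM} cover times of order $1/|\log\eps|$, while~\cite{GJZ} treats an isolated ring for all times. Here we need times of order one, in a background with swirl which reacts to the ring, together with a control of the whole support.

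The case $\gamma=0$ is trivial. By the symmetries $u\mapsto ku(kt,x)$ and $z\mapsto-z$, we may assume $\gamma=1$. Let $\bar u$ be the solution issued from $U[\bar\Gamma,\bar\omega]$. Choose $d\in(0,r_0/5)$ such that $\curl\bar u(0)$ vanishes for $|r-r_0|\le4d$, and define the label $\ell$ by
\[
(\partial_t+\bar u\cdot\nabla)\ell=0,\qquad\ell(0)=r-r_0 .
\]
Along the trajectories of $\bar u$, the radius changes by a bounded factor. Hence a fixed strip $\Sigma=\{r_-\le r\le r_+\}\subset\Pi$ contains $\{|\ell(t)|\le4d\}$ for all $t\le T$. On $[0,T]\times\Sigma$ all space derivatives of $\ell$ are bounded. With $\jap z=(1+z^2)^{1/2}$, the decay of $\bar u$ also gives
\begin{equation}\label{eq:label}
|\ell(t,r,z)-(r-r_0)|\lesssim t\jap z^{-2}.
\end{equation}
We decrease $\rho$ so that $\rho\le1$ and $\rho\,|\nabla\ell|\le d/8$ on $[0,T]\times\Sigma$.

In Sections~\ref{sec:static} and~\ref{sec:dynamic}, $x=(r,z)$ and $y=(r',z')$ are points of $\Sigma$, the parameter $\eps$ is small, and
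\[
\kappa=\log(1/\eps).
\]
Constants may depend on $\bar u$, $T$, $X_0$, $d$ and $\rho$, but not on $\eps$.

\subsection{Control of the concentration by the energy}\label{sec:static}

The velocity $w=U[0,\omega]$ is given by
\[
(w_r,w_z)=\frac1r(-\partial_z\psi,\partial_r\psi),\qquad\psi(x)=G\omega(x):=\int G(x,y)\,\omega(y)\dd y,
\]
where
\[
G(x,y)=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{|x-y|^2}{rr'}\Big),\qquad F(\sigma)=\int_0^\pi\frac{\cos\theta\dd\theta}{\sqrt{2-2\cos\theta+\sigma}}>0 .
\]
We recall from~\cite{FS} that $F=-\frac12\log\sigma+O(1)$ and $\sigma F'=O(1)$ as $\sigma\to0$, and that $F^{(k)}=O(\sigma^{-3/2-k})$ as $\sigma\to\infty$. Thus, on $\Sigma\times\Sigma$,
\begin{equation}\label{eq:G1}
G(x,y)=\frac{r}{2\pi}\log_+\frac1{|x-y|}+O(1).
\end{equation}
Differentiating the two factors of $G$, we also find, for any vector field $N$ on $\Sigma$,
\begin{multline}\label{eq:G2}
N(x)\cdot\nabla_xG+N(y)\cdot\nabla_yG=\Big(\frac{N_r(x)}{2r}+\frac{N_r(y)}{2r'}\Big)G\\
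+\jap{|x-y|}^{-3}\,O\Big(\frac{|N(x)-N(y)|}{|x-y|}+|N(x)|+|N(y)|\Big).
\end{multline}
If $0\le f\lesssim\eps^{-2}$ and $\int f\le m$, then
\begin{equation}\label{eq:log}
\int\log_+\frac1{|x-y|}\,f(y)\dd y\le m\kappa+\int\log_+\frac\eps{|x-y|}\,f(y)\dd y\le m\kappa+C\sqrt m,
\end{equation}
by the Cauchy--Schwarz inequality.

Let $\cA$ be the set of functions $\omega$ with compact support in $\Sigma$ such that $0\le\omega\le r\eps^{-2}$ and $\int\omega=1$. We define the penalized energy $H$ and the deficit $D$ by
\[
\nu=\frac{\kappa}{4\pi r_0},\qquad H(\omega)=\int(\psi-\nu r^2)\,\omega,\qquad D(\omega)=\sup_{\cA}H-H(\omega).
\]

\begin{lem}\label{lem:conc}
Let $\omega\in\cA$ satisfy $D(\omega)\le1$. Then
\begin{equation}\label{eq:psi}
\int\Big|\psi-\frac{\kappa r}{2\pi}\Big|\,\omega\lesssim1,\qquad\int|\psi-2\nu r^2|\,\omega\lesssim\kappa^{1/2},
\end{equation}
and there is a point $X=(R,Z)$ such that
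\begin{equation}\label{eq:conc}
|R-r_0|\lesssim\kappa^{-1/2},\qquad\int_{|x-X|>\eps^{9/10}}\omega\lesssim\frac1\kappa,\qquad\int_{|x-X|>\rho/2}\omega\lesssim\frac{D(\omega)}{\kappa}.
\end{equation}
Moreover, there exists $\omega^\init\in\cA\cap C_c^\infty(B(X_0,\rho))$ with $D(\omega^\init)\le1/\kappa$.
\end{lem}

\begin{proof}
By~\eqref{eq:G1} and~\eqref{eq:log}, every element of $\cA$ satisfies $\psi\le\kappa r/(2\pi)+C$ on $\Sigma$. A constant density on a disc of center $X_0$ and radius $C\eps$ shows that $\sup_{\cA}H\ge\kappa r_0/(4\pi)-C$. Now
\[
\frac{\kappa r_0}{4\pi}-H(\omega)=\int\Big(\frac{\kappa r}{2\pi}-\psi\Big)\omega+\nu\int(r-r_0)^2\omega .
\]
Hence $D(\omega)\le1$ implies
\[
\int\Big(\Big|\psi-\frac{\kappa r}{2\pi}\Big|+\kappa(r-r_0)^2\Big)\omega\lesssim1 .
\]
This gives~\eqref{eq:psi}, since $2\nu r^2-\kappa r/(2\pi)=2\nu r(r-r_0)$. It also gives a point $X\in\Sigma$ at which the bracket is bounded. At this point $|R-r_0|\lesssim\kappa^{-1/2}$ and $\int\log_+(1/|X-y|)\,\omega\dd y\ge\kappa-C$. The second bound in~\eqref{eq:conc} follows by integrating against $\omega$ the inequality
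\[
\log_+\frac1{|X-y|}\le\kappa+\log_+\frac{\eps}{|X-y|}-\frac{\kappa}{10}\,\mathbf 1_{|X-y|>\eps^{9/10}} .
\]

For the third bound, we move the distant vorticity back to the core. Write $\omega=\omega_a+\omega_b$, where $\omega_b$ is the restriction of $\omega$ to $\{|x-X|>\rho/2\}$, and let $m=\int\omega_b$. The set where $\omega>r\eps^{-2}/2$ has area $O(\eps^2)$, so its complement in $B(X,\eps^{9/10})$ has area at least $\eps^{9/5}$. Let $\omega_c$ be the constant density of mass $m$ on this complement. Then $\omega_c\le\eps^{-9/5}$, and $\omega'=\omega_a+\omega_c$ belongs to $\cA$. Since $G\ge0$,
\[
H(\omega')-H(\omega)\ge\int(2G\omega_a-\nu r^2)\,\omega_c-2\int\psi\,\omega_b .
\]
On $B(X,\eps^{9/10})$, the first two bounds in~\eqref{eq:conc} give
\[
2G\omega_a-\nu r^2\ge\frac{\kappa r_0}{\pi}\Big(\frac9{10}-\frac14-o(1)\Big).
\]
On the support of $\omega_b$ we have $\psi\lesssim1$. Indeed $B(X,\eps^{9/10})$ is at distance at least $\rho/4$, and~\eqref{eq:log} applies to the remaining mass, which is $O(1/\kappa)$. Therefore $D(\omega)\ge H(\omega')-H(\omega)\ge c\kappa m$.

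To construct $\omega^\init$, start from $\omega$ with $D(\omega)\le1/(2\kappa)$. Replace it by $\omega'$, which does not increase the deficit, and translate it vertically so that $Z=z_0$. The result is supported in $B(X_0,3\rho/4)$. Convolution with an even mollifier preserves the constraint $\omega\le r\eps^{-2}$, because $r$ is linear. If the mollifier is narrow enough, it changes $H$ by less than $1/(2\kappa)$.
\end{proof}

\subsection{Control of the ring along the flow}\label{sec:dynamic}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Let $\omega^\init$ be given by Lemma~\ref{lem:conc}, and let $u$ be the solution issued from $U[\bar\Gamma,\bar\omega+\omega^\init]$. We write
\[
\curl u=\Omega+\omega e_\theta,\qquad u=v+w,\qquad v=\cB\Omega,\qquad w=U[0,\omega],
\]
where $\Omega$ is issued from $\curl\bar u(0)$ and $\omega$ from $\omega^\init$. Since $\omega/r$ is transported, we have $0\le\omega\le r\eps^{-2}$ and $\int\omega=1$. For smooth $\phi$, we also have
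\[
\dt\int\phi\,\omega=\int(\partial_t\phi+u\cdot\nabla\phi)\,\omega .
\]

Fix $d_0>0$ and a smooth function $\chi(t,r,z)$, compactly supported in the subset $\{|\ell|>3d\}$ of $[0,T]\times\Pi$, which equals $1$ on the $d_0$-neighborhood of $\supp\curl\bar u(t)$. Consider an interval $[0,t_\eps]$, with $t_\eps\le T$ and $t_\eps<T^*$, on which
\begin{itemize}
\item[(a)] $\supp\omega(t)\subset\{|\ell(t)|\le2d\}$;
\item[(b)] $\Nrm{v-\bar u}{H^3}\le1$, and $\supp\Omega(t)$ is within distance $d_0$ of $\supp\curl\bar u(t)$;
\item[(c)] $D(\omega(t))\le1$.
\end{itemize}
These conditions hold strictly at $t=0$. We shall improve all of them for small $\eps$, uniformly in $t_\eps$. By continuity they then hold on $[0,\min(T,T^*))$. They imply $|\curl u|\lesssim\eps^{-2}$, and $T^*>T$ follows from~\cite{BKM}.

By (a) and (c), Lemma~\ref{lem:conc} applies to $\omega(t)$ and gives a point $X(t)=(R(t),Z(t))$. No regularity of $X(t)$ in time will be used. By (b), we have $|v|+|\nabla v|\lesssim\jap z^{-2}$ on $\Sigma$. Set
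\[
I(t,z_1)=\int\jap{z-z_1}^{-2}\,\omega(t).
\]
From the symmetry of $G$ and~\eqref{eq:G2}, we get
\begin{equation}\label{eq:sym}
\int(N\cdot\nabla\psi)\,\omega=\int\frac{N_r}{2r}\,\psi\,\omega+\mathcal R(N).
\end{equation}
Here $|\mathcal R(N)|\lesssim\Nrm{N}{W^{1,\infty}(\Sigma)}$ in general, and $|\mathcal R(N)|\lesssim I(t,0)$ if $|N|+|\nabla N|\lesssim\jap z^{-2}$. Note also that
\begin{equation}\label{eq:Nphi}
w\cdot\nabla\phi=N^\phi\cdot\nabla\psi,\qquad\text{where }N^\phi=\frac1r(\partial_z\phi,-\partial_r\phi).
\end{equation}

\smallskip\noindent\emph{Step 1. The ring leaves.}
Take $\phi=\arctan(z-z_1)$. By~\eqref{eq:Nphi}, \eqref{eq:sym} and the first bound in~\eqref{eq:psi},
\begin{equation}\label{eq:mono}
\dt\int\arctan(z-z_1)\,\omega=\int\frac{\psi\,\omega}{2r^2\jap{z-z_1}^2}+O(1)\ge c\kappa I(t,z_1)-C .
\end{equation}
Integrating in time, we find
\begin{equation}\label{eq:leave}
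\sup_{z_1\in\R}\int_0^{t_\eps}I(t,z_1)\dd t\lesssim\frac1\kappa .
\end{equation}

We also need a bound at each time. Let $\vartheta(z)=\pi/2-\arctan z$, so that $\jap z^{-2}=\sin^2\vartheta(z)$, and let $h(t)=\int\vartheta\,\omega\in(0,\pi)$. By~\eqref{eq:conc}, we have $h=\vartheta(Z)+O(1/\kappa)$ and $I(t,0)=\sin^2h+O(1/\kappa)$. Hence~\eqref{eq:mono} gives
\[
h'\le-c\kappa\sin^2h+C .
\]
Initially $h\le\pi-c_0$ for a fixed $c_0\in(0,\pi/2)$, and this inequality shows that the bound persists when $\kappa$ is large. Thus $h'\le-c'\kappa h^2+C$, and $h(t)\lesssim(\kappa t)^{-1}+\kappa^{-1/2}$ by comparison. Consequently $t\jap{Z(t)}^{-2}\le t\,\vartheta(Z(t))\lesssim\kappa^{-1/2}$. With~\eqref{eq:label} and~\eqref{eq:conc}, this gives $|\ell(t,X(t))|\lesssim\kappa^{-1/2}$. By the choice of $\rho$,
\begin{equation}\label{eq:core}
B(X(t),\rho/2)\subset\{|\ell(t)|\le d/4\}.
\end{equation}

\smallskip\noindent\emph{Step 2. The background.}
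The equation $\partial_t\Omega=\curl(u\times\Omega)$ implies
\[
\partial_tv+v\cdot\nabla v+\nabla Q=w\times\Omega .
\]
By (b), we may replace $w$ by $\tilde w=\chi w$ on the right-hand side. By (a), the supports of $\chi$ and $\omega$ stay a fixed distance apart, so the Biot--Savart law gives $\Nrm{\tilde w}{H^4}\lesssim I(t,0)\le1$. Up to a gradient, $\tilde w\times\Omega$ equals $-\tilde w\cdot\nabla v-(\nabla\tilde w)^Tv$. Therefore the divergence free field $e=v-\bar u$ satisfies
\[
\partial_te+(v+\tilde w)\cdot\nabla e+e\cdot\nabla\bar u+\nabla\tilde Q=-\tilde w\cdot\nabla\bar u-(\nabla\tilde w)^Tv,\qquad e(0)=0 .
\]
The $H^3$ energy estimate gives $\dt\Nrm{e}{H^3}\lesssim\Nrm{e}{H^3}+I(t,0)$, and by~\eqref{eq:leave},
\begin{equation}\label{eq:back}
\Nrm{v-\bar u}{H^3}\lesssim1/\kappa .
\end{equation}
The particles of $\supp\Omega$ move with the velocity $v+\tilde w$. By~\eqref{eq:leave} and~\eqref{eq:back}, they stay within $O(1/\kappa)$ of the corresponding particles of $\bar u$. This improves (b).

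\smallskip\noindent\emph{Step 3. The deficit.}
The ring does not change its own energy or impulse. Indeed $w\cdot\nabla\psi=0$, and $\int(w\cdot\nabla r^2)\,\omega=-2\int\omega\,\partial_z\psi=0$ because $G$ is invariant under vertical translations. By~\eqref{eq:sym} with $N=(v_r,v_z)$,
\[
\dt H(\omega)=\int v\cdot\nabla(2\psi-\nu r^2)\,\omega=\int\frac{v_r}{r}\,(\psi-2\nu r^2)\,\omega+O(I(t,0)).
\]
The disc $B(X,\rho/2)$ carries at least half of the mass, so $|v_r|\lesssim\jap z^{-2}\lesssim I(t,0)$ on it. By~\eqref{eq:psi}, it contributes $O(\kappa^{1/2}I(t,0))$ to the last integral. Outside this disc we use $|\psi-2\nu r^2|\lesssim\kappa$ and the third bound in~\eqref{eq:conc}. We obtain
\[
\dt D\lesssim D+\kappa^{1/2}I(t,0).
\]
Since $D(\omega^\init)\le1/\kappa$, the bound~\eqref{eq:leave} gives $D\lesssim\kappa^{-1/2}$. This improves (c). Together with~\eqref{eq:conc} and~\eqref{eq:core}, it also gives
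\begin{equation}\label{eq:debris}
m:=\sup_{t\le t_\eps}\int_{|\ell(t)|>d/4}\omega(t)\lesssim\kappa^{-3/2}.
\end{equation}
It matters that $m\kappa\to0$: a fragment of mass $1/\kappa$ could propel itself at a speed of order one.

\smallskip\noindent\emph{Step 4. The support.}
Write $G=G^\flat+G^\sharp$, where $G^\flat$ is the product of $G$ with a smooth cut-off in $|x-y|$, equal to $1$ for $|x-y|\le\rho/2$ and to $0$ for $|x-y|\ge\rho$. This induces a splitting $w=w^\flat+w^\sharp$ on $\Sigma$. The kernel $G^\flat$ is symmetric and satisfies~\eqref{eq:G2}, with a remainder supported in $\{|x-y|\le\rho\}$. Moreover $|\nabla^kw^\sharp(t,x)|\lesssim I(t,z)$ for $0\le k\le2$.

We absorb the effect of $w^\sharp$ in a corrected label,
\[
\mu=\ell-q,\qquad q(t,x)=\int_0^t(w^\sharp\cdot\nabla\ell)(\tau,x)\dd\tau .
\]
By~\eqref{eq:leave}, we have $\Nrm{q(t)}{C^2(\Sigma)}\lesssim1/\kappa$. With~\eqref{eq:back}, this gives on $\Sigma$
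\begin{equation}\label{eq:mu}
\big(\partial_t+(v+w^\sharp)\cdot\nabla\big)\mu=(v-\bar u)\cdot\nabla\ell-(v+w^\sharp)\cdot\nabla q=O(1/\kappa).
\end{equation}

Let $n=\lfloor\kappa\rfloor$. For $0\le j\le n$, set
\[
a_j=\frac d2\Big(1+\frac jn\Big),\qquad m_j(t)=\int_{|\mu(t)|>a_j}\omega(t).
\]
For $j\ge1$, let $\phi_j$ be a smooth function of $\mu$ with values in $[0,1]$, equal to $0$ for $|\mu|\le a_{j-1}$ and to $1$ for $|\mu|\ge a_j$. We choose it with first and second derivatives $O(n)$ and $O(n^2)$. Then $m_j\le\int\phi_j\omega$, and this integral vanishes at $t=0$. With $N=N^{\phi_j}$, the estimate~\eqref{eq:mu} gives
\[
\dt\int\phi_j\omega=O\Big(\frac n\kappa\Big)m_{j-1}+\frac12\iint\big(N(x)\cdot\nabla_xG^\flat+N(y)\cdot\nabla_yG^\flat\big)\,\omega(x)\omega(y).
\]
The last integrand vanishes unless $|x-y|\le\rho$ and one of the two points satisfies $|\mu|>a_{j-1}$. The other point then satisfies $|\ell|>d/2-C/\kappa-d/8>d/4$, so it lies in the region of~\eqref{eq:debris}. By~\eqref{eq:G1} and~\eqref{eq:G2}, the bracket is at most $C(n\log_+(1/|x-y|)+n^2)$. Using~\eqref{eq:log} and~\eqref{eq:debris}, we arrive at
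\[
m_j(t)\lesssim\Big(\frac n\kappa+n(m\kappa+\sqrt m)+n^2m\Big)\int_0^tm_{j-1}\lesssim\kappa^{1/2}\int_0^tm_{j-1}.
\]
Since $m_0\le1$, iteration yields, for small $\eps$,
\[
m_n(t)\le\frac{(CT\kappa^{1/2})^n}{n!}\le(C'\kappa^{-1/2})^n\le\eps^4 .
\]

Now let $x\in\Sigma$ satisfy $|\ell(t,x)|\ge5d/4$. Then $B(x,\rho)\cap\Sigma\subset\{|\mu|>d\}$, and so
\[
|w^\flat(t,x)|\lesssim\int_{B(x,\rho)}\frac{\omega(y)}{|x-y|}\dd y\lesssim(m_n\,\eps^{-2})^{1/2}\le\eps .
\]
A particle of $\supp\omega$ starts with $|\ell|\le d/8$. By~\eqref{eq:mu} and the last bound, its value of $\mu$ varies at a rate $O(1/\kappa)$ whenever $|\ell|\ge5d/4$. Since $|\mu-\ell|\lesssim1/\kappa$, the particle always satisfies $|\ell|\le5d/4+C/\kappa<3d/2$. This improves (a) and ends the proof.
\end{proof}

\subsection{Approximation by rings}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
For $n$ large, let $Q_i$ be the squares of a grid of mesh $1/n$ which meet $\supp f$. Choose $X_i\in Q_i$ with distinct radii, and set $\rho=1/n$ and $\gamma_i=\int_{Q_i}f$. There are $O(n^2)$ squares, and $|\gamma_i|\lesssim n^{-2}$. For each $n$, make an arbitrary admissible choice of the $\omega^i$, and let $\Omega_n=(f-\sum_i\omega^i)e_\theta$. It suffices to prove that $\cB\Omega_n\to0$ in $Y$.

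The fields $\Omega_n$ have mean zero and a common compact support away from the axis. They are bounded in $L^1$ and tend weakly to $0$ as measures. Fix a small $\delta>0$, and split the kernel of $\cB$ into a smooth part and a part supported in the ball of radius $\delta$. The contribution of the smooth part tends to $0$ pointwise and is bounded by $C_\delta(1+|x|)^{-3}$. Hence it tends to $0$ in $L^p\cap L^2$.

The other contribution is supported in a fixed compact set away from the axis, on which $L^{2,\infty}$ embeds in $L^p$. After integration in the angle, it is bounded at $x\in\Pi$ by
\[
C\int_{|x-y|\le\delta}\frac{|f(y)|+\sum_i|\omega^i(y)|}{|x-y|}\dd y .
\]
For $n\ge1/\delta$, the function $f$ and the rings with $|x-X_i|>2/n$ contribute $O(\delta)$, by comparison of the sum with an integral. The remaining terms are bounded by an average, over points $y_i\in B(X_i,1/n)$, of the functions
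\[
Cn^{-2}\sum_i\frac{\mathbf 1_{|x-y_i|\le3/n}}{|x-y_i|}.
\]
The discs in this sum have bounded overlap. So the set where such a function exceeds $\sigma>0$ has measure at most $Cn^2(n^{-2}/\sigma)^2$, and its norm in $L^{2,\infty}$ is $O(1/n)$. By Minkowski's inequality, the same is true of the average. Therefore $\limsup_n\Nrm{\cB\Omega_n}{Y}\lesssim\delta$, and we let $\delta$ go to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}

Let $L(t)=\Nrm{\nabla\Phi_t}{L^\infty}$, with the operator norm on matrices. Since $\det\nabla\Phi_t=1$, we have $L\ge1$ and $|(\nabla\Phi_t)^{-1}|\le L^2$.

We first recall what we need from~\cite{VV}. Along a trajectory of $u$, consider the system
\[
\dot\xi=-(\nabla u)^T\xi,\qquad\dot b=-(\nabla u)b+2\,\frac{\xi\cdot(\nabla u)b}{|\xi|^2}\,\xi,\qquad b\cdot\xi=0 .
\]
By~\cite[Proposition~2]{VV}, its solutions satisfy $|b_t|\le\lambda_p(t)|b_0|$. By~\cite[Lemma~1]{VV}, the quantity $(b\times b')\cdot\xi$ is constant for two solutions with the same $\xi$. As in~\cite{VV}, an orthonormal basis $b_0,b_0'$ of $\xi_0^\perp$ then gives $|\xi_0|\le\lambda_p(t)^2|\xi_t|$. Since $\xi_0=(\nabla\Phi_t)^T\xi_t$, we get $L(t)\le\lambda_p(t)^2$. It remains to bound $L$ from below.

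Let $m_0\in H^2$ satisfy $\curl m_0=\curl u^\init$, and define
\[
m(t,\Phi_t(a))=(\nabla\Phi_t(a))^{-T}m_0(a).
\]
Then $\partial_tm+u\cdot\nabla m+(\nabla u)^Tm=0$. By Weber's formula, $m-u$ is a gradient in $L^2$, so $u$ is the Leray projection of $m$.

\begin{lem}\label{lem:virial}
Let $\chi\in C_c^\infty(\R^3)$ equal $1$ on the unit ball, and let $X(x)=x\,\chi(x/R)$. Then, uniformly in $R>0$,
\begin{equation}\label{eq:virial}
\dt\int X\cdot m=\frac52\Nrm{u^\init}{L^2}^2+O\Big(\int_{|x|>R}|u|^2+|m|^2\Big).
\end{equation}
Moreover, the point $x_t=\Phi_t(0)$ satisfies $|x_t|\lesssim t^{2/5}L(t)^{3/5}$.
\end{lem}

\begin{proof}
The derivative in~\eqref{eq:virial} equals $\int m\cdot N$, where $N=u\cdot\nabla X-X\cdot\nabla u$. Since $\divg N=u\cdot\nabla\divg X$, the field $N-(\divg X-3)u$ is divergence free. It belongs to $L^2$, so it is orthogonal to $m-u$. Hence
\[
\int m\cdot N=\int u\cdot(u\cdot\nabla X)+\frac12\int|u|^2\divg X+\int(\divg X-3)\,u\cdot(m-u).
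\]
The matrix $\nabla X$ is bounded independently of $R$, and is the identity for $|x|\le R$. With the conservation of energy, this gives~\eqref{eq:virial}.

The displacement $\Phi_t-\mathrm{id}$ has $L^2$ norm at most $t\Nrm{u^\init}{L^2}$. It is $2L$-Lipschitz, so its modulus is at least $|x_t|/2$ on a ball of radius $|x_t|/(4L)$. Therefore $|x_t|^5L^{-3}\lesssim t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $L(t)\le M$ for all $t<T^*$. Then the vorticity is bounded, by Cauchy's formula, so $T^*=\infty$. Take $m_0=u^\init$, so that $|m(t,\Phi_t(a))|\le M^2|u^\init(a)|$. Given $\delta>0$, split $m=m'+m''$ according to whether $|a|\le K$ or not. We choose $K$ so large that $\Nrm{m''(t)}{L^2}\le\delta$ for all $t$.

The field $m'(t)$ is uniformly bounded and supported in $B(x_t,MK)$. Its Leray projection is therefore bounded by $C_\delta|x-x_t|^{-3}$ outside $B(x_t,2MK)$. Since $\delta$ is arbitrary,
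\[
\lim_{\varrho\to\infty}\ \sup_{t\ge0}\int_{|x-x_t|>\varrho}|u|^2+|m|^2=0 .
\]
By Lemma~\ref{lem:virial}, we have $|x_\tau|\le C_1t^{2/5}$ for $\tau\le t$. Choose $R=2C_1t^{2/5}$. For large $t$, integrating~\eqref{eq:virial} on $[0,t]$ gives
\[
\int X\cdot m(t)-\int X\cdot m(0)\ge2t\Nrm{u^\init}{L^2}^2 .
\]
On the other hand, the same splitting shows that at every time
\[
\Big|\int X\cdot m\Big|\le C_\delta R+C\delta R^{5/2}\le C_\delta'\,t^{2/5}+C'\delta\,t,
\]
with $C'$ independent of $\delta$. This is a contradiction for $\delta$ small and $t$ large. So $L$ is unbounded, and so is $\lambda_p$.

Assume now that $\curl u^\init$ has compact support. Outside a ball, $u^\init$ is a gradient. Cutting off its potential, we can choose $m_0$ with compact support. Letting $R\to\infty$ in the time integral of~\eqref{eq:virial}, we obtain
\[
\int x\cdot m(t)=\int x\cdot m_0+\frac52\,t\Nrm{u^\init}{L^2}^2 .
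\]
The vector $\int m$ is constant, because $\dt\int m_i=-\int m\cdot\partial_iu=-\int u\cdot\partial_iu=0$. On the support of $m(t)$ we have $|x-x_t|\lesssim L$, and $\Nrm{m(t)}{L^1}\lesssim L^2$. Writing $x=(x-x_t)+x_t$, we deduce
\[
t\lesssim L(t)^3+|x_t|\lesssim L(t)^3+t^{2/5}L(t)^{3/5}.
\]
Hence $L(t)\gtrsim\min(t^{1/3},t)$. Since $L\ge1$, this gives $L(t)\ge c\,t^{1/3}$.
\end{proof}

\end{document}
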